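# Covert Millimeter-Wave Communication: A Short and Exact Derivation of the Warden's Error Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the dual-beam covert millimeter-wave (mmWave) system of Jamali and Mahdavifar, in which Alice hides a transmission to Bob by jamming a warden, Willie, with random power. Their main theorem is a closed form for Willie's expected minimum detection error rate under Nakagami fading. We compute this quantity exactly with one change of variables. For integer fading parameters of at least two, all that remains is to integrate a polynomial, and the same argument covers every positive real parameter. The answer differs from the published expression, which is false as an equality because it contains an approximation and omits a normalizing factor. We also derive that expression in a few lines and identify what it computes. Finally, we treat the outage probability and ergodic capacity of the Alice-Bob link.

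**Index Terms.** Covert communication, mmWave communication, detection error rate, Nakagami fading, beta distribution, ergodic capacity.

## I. Introduction

A wireless user may need to conceal the fact that she is transmitting. Over additive Gaussian noise channels, she can send only $\mathcal O(\sqrt n)$ bits covertly in $n$ channel uses [3]. A positive rate becomes possible when the warden receives jamming of unknown power [4].

Hu *et al.* [5] studied uniformly distributed jamming power under Rayleigh fading. They found Willie's best threshold and then averaged his error rate over the channels. Jamali and Mahdavifar [1], [2] carried this program to mmWave links with blockage, beamsteering errors, and Nakagami fading. Their formula for the expected minimum error rate [1, Theorem 2] is their first listed contribution and fixes the covertness constraint in their design. We regard it, with the threshold result [1, Theorem 1] on which it rests, as their main theorem.

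The derivations in [1], [2], and [5] are the closest ones known to us. Each factors the expectation into a probability and a conditional mean, then integrates over the two fading gains in turn. In [1], this takes an approximation based on Alzer's inequality [6], integration by parts, moment generating functions, and a limit of exponential integrals. However, Willie's error depends only on the ratio of the two gains, so one variable is enough.

The printed formula cannot be proved as it stands. For example, under Rayleigh fading it gives $0.403$ for a conditional error rate whose true value is $0.307$. We therefore prove the corrected theorem, with no added hypothesis. Specifically:

- We obtain the exact expected error rate by a short, self-contained argument that also removes the restriction to integer fading parameters.
- We recover the printed expression and separate its two sources of error.
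- We derive the capacity expression of [1] without its appendix lemma, and give exact counterparts of its outage and capacity formulas.

The tools are not new. Theorem 1 below is essentially [5, Theorem 1], and the sliding-interval view in its proof appears in [7, Appendix A]. The relation between gamma and beta variables is classical [8, Ch. 25]. The exact capacity formula is an instance of Hamdi's lemma [9]. We prove what we use from each.

Section II fixes the model, and Section III contains the main proof and the comparison with the printed formula. Section IV treats the Alice-Bob link. Sections V and VI give a discussion and numerical values, and Section VII concludes.

## II. Channel and System Models

This section recalls the parts of the model in [1] that enter the analysis.

### A. MmWave Channel Model

A link is in a line-of-sight or non-line-of-sight state $\mathcal B\in\{\mathrm L,\mathrm N\}$. Given the state, its fading power gains are independent with density

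$$
f(x)=\frac{\nu^\nu x^{\nu-1}e^{-\nu x}}{\Gamma(\nu)},\qquad x>0, \tag{1}
$$

where $\nu=\nu_{\mathcal B}$. The closed forms in [1] take $\nu$ to be an integer. We allow any $\nu>0$ unless stated otherwise.

### B. System Model

Alice's first array sends data with power $P_a$. Her second array jams with power $P_J^{\max}U$, where $U$ is uniform on $[0,1]$ and independent of the channels.

The Alice-Willie link is in state $\mathcal B$ with probability $P_{aw}(\mathcal B)$. Toward Willie, the first array has gain $m_{a,f}$. Independently of the state and the fading, the second has gain $g=g_k$ with probability $b_k$, $k\in\{1,2\}$, corresponding to its main and side lobes.

Let $X$ and $Y$ be the fading power gains from the two arrays, and let $\Lambda$ be the product of the path loss and Willie's antenna gain. His received signal power and largest received jamming power are

$$
s\triangleq P_am_{a,f}\Lambda X,\qquad j\triangleq P_J^{\max}g\Lambda Y .
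$$

When $g=g_k$, we have

$$
\frac sj=\frac{X}{C_kY},\qquad C_k\triangleq\frac{P_J^{\max}g_k}{P_am_{a,f}}. \tag{2}
$$

## III. Willie's Detection Error Rate

As in [1], Willie knows the channels but not $U$, and he uses a radiometer in the limit of infinite blocklength. With noise power $\sigma_w^2$, he observes $\sigma_w^2+jU$ if no data is sent and $\sigma_w^2+jU+s$ otherwise. He declares a transmission when the observation exceeds a threshold $\tau$. His error rate $P_{e,w}$ is the sum of the false alarm and missed detection probabilities. We write $x^+\triangleq\max(x,0)$.

### A. $P_{e,w}$ at the Best Threshold

**Theorem 1.** *The optimal thresholds form the closed interval with endpoints $\sigma_w^2+s$ and $\sigma_w^2+j$, and the minimum error rate is*

$$
P_{e,w}^*=(1-s/j)^+. \tag{3}
$$

*Proof:* By definition,

$$
1-P_{e,w}=\Pr(\sigma_w^2+jU\le\tau)-\Pr(\sigma_w^2+jU<\tau-s).
$$

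This is $1/j$ times the length of $[\tau-s,\tau]\cap[\sigma_w^2,\sigma_w^2+j]$. That length is at most $\min(s,j)$. Equality holds exactly when one interval contains the other, that is, when $\tau$ lies between $\sigma_w^2+s$ and $\sigma_w^2+j$. ∎

### B. The Exact Value of $\mathbb E[P_{e,w}^*]$

Alice does not know Willie's channel, so she measures covertness by the mean of (3).

**Theorem 2.** *For all $\nu_{\mathrm L},\nu_{\mathrm N}>0$,*

$$
\mathbb E[P_{e,w}^*]=\sum_{\mathcal B\in\{\mathrm L,\mathrm N\}}P_{aw}(\mathcal B)\sum_{k=1}^2b_k\,D_{\nu_{\mathcal B}}(C_k), \tag{4}
$$

*where, with $p\triangleq C/(1+C)$ and $\kappa\triangleq\Gamma(2\nu)/\Gamma(\nu)^2$,*

$$
D_\nu(C)=\kappa\sum_{i\ge0}\binom{\nu-2}{i}\frac{(-1)^i\,p^{\nu+i}}{(\nu+i)(\nu+i+1)}. \tag{5}
$$

*For integer $\nu\ge2$ the sum stops at $i=\nu-2$, and $D_1(C)=1-\ln(1+C)/C$.*

*Proof:* Condition on $\mathcal B$ and $k$, and write $C=C_k$. By (2) and (3), we must compute the mean of $(1-X/(CY))^+$.

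Put $Z\triangleq X/(X+Y)$. The substitution $(x,y)=(rz,r(1-z))$ has Jacobian $r$, so $Z$ has density

$$
\int_0^\infty f(rz)\,f(r(1-z))\,r\,dr=\kappa\,z^{\nu-1}(1-z)^{\nu-1},\qquad 0<z<1.
$$

Since $1-X/(CY)=(1-Z/p)/(1-Z)$, the required mean is

$$
\kappa\int_0^p\Big(1-\frac zp\Big)z^{\nu-1}(1-z)^{\nu-2}\,dz. \tag{6}
$$

Expand $(1-z)^{\nu-2}$ by the binomial series, which converges uniformly on $[0,p]$ because $p<1$. Then $\int_0^p(1-z/p)z^{m-1}dz=p^m/(m(m+1))$ gives (5). For $\nu=1$, the integrand in (6) is $1/p-1/(C(1-z))$, whose integral is $1-\ln(1+C)/C$. ∎

**Remark 1.** For the two fading parameters used numerically in [1],

$$
D_2(C)=p^2,\qquad D_3(C)=\tfrac12\,p^3(5-3p). \tag{7}
$$

If the gain of the first array toward Willie is also random, as in [1, Remark 2], one averages (4) over that gain too.

### C. Relation to the Published Expression

The proof of the main result is complete. This subsection explains how it relates to the formula in [1].

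Let $\nu$ be a positive integer, and set $\eta\triangleq\nu(\nu!)^{-1/\nu}$ and $c_l\triangleq(-1)^l\binom\nu l$. In our notation, [1, Theorem 2] asserts (4) with $D_\nu(C)$ replaced by

$$
Q_\nu(C)\triangleq(1+S)\Big[1-S+\frac{\nu^\nu}{C\eta\,\Gamma(\nu)}\sum_{l=1}^\nu\frac{c_l}{l}I_l\Big], \tag{8}
$$

where $S\triangleq\sum_{l=1}^\nu c_l(1+l\eta C/\nu)^{-\nu}$ and

$$
I_l\triangleq\begin{cases}\ln(1+lC),&\nu=1,\\ (\nu-2)!\,\nu^{1-\nu}\big[1-(1+l\eta C/\nu)^{1-\nu}\big],&\nu\ge2.\end{cases}
$$

The approximation used in [1] amounts to replacing $X$ by a variable $\hat X$, independent of $(U,Y)$, with distribution function

$$
\hat F(x)\triangleq(1-e^{-\eta x})^\nu=\sum_{l=0}^\nu c_le^{-l\eta x},\qquad x\ge0. \tag{9}
$$

For $\nu=1$, this replacement changes nothing. From (1) we have $\mathbb E[e^{-tY}]=(1+t/\nu)^{-\nu}$, and hence

$$
\phi(t)\triangleq\mathbb E[e^{-tUY}]=\int_0^1\Big(1+\frac{tu}\nu\Big)^{-\nu}du=\begin{cases}\dfrac{\ln(1+t)}t,&\nu=1,\\[2mm] \dfrac{\nu\,[1-(1+t/\nu)^{1-\nu}]}{(\nu-1)t},&\nu\ne1,\end{cases} \tag{10}
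$$

for $t>0$, with $\phi(0)=1$.

**Proposition 3.** *Let $R\triangleq\hat X/(CY)$ and $\rho\triangleq\Pr(R\le1)$. Under the approximation (9), the conditional expected error rate is*

$$
\hat D_\nu\triangleq\mathbb E[(1-R)^+]=\sum_{l=0}^\nu c_l\,\phi(l\eta C), \tag{11}
$$

*whereas the published expression equals*

$$
Q_\nu=\rho\,\big(1-\mathbb E[R\,\mathbf 1_{R\le1}]\big)=\hat D_\nu+(1-\rho)(\rho-\hat D_\nu). \tag{12}
$$

*In particular, $Q_\nu>\hat D_\nu$ for every $C>0$.*

*Proof:* For $r\ge0$ we have $(1-r)^+=\Pr(r\le U)$. Thus $\hat D_\nu=\Pr(\hat X\le CUY)=\mathbb E[\hat F(CUY)]$, which is (11). Likewise, $\rho=\mathbb E[\hat F(CY)]=1+S$.

By (10), the last term in the bracket of (8) is $\sum_{l\ge1}c_l\phi(l\eta C)=\hat D_\nu-1$. Therefore $Q_\nu=\rho(1-\rho+\hat D_\nu)$. Since $\rho-\hat D_\nu=\mathbb E[R\,\mathbf 1_{R\le1}]$, this gives (12). Both $1-\rho$ and $\rho-\hat D_\nu$ are positive, because $R$ has a positive density on $(0,\infty)$. ∎

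**Remark 2.** The correct factorization is $\hat D_\nu=\rho(1-\mathbb E[R\mid R\le1])$. Comparison with (12) shows that the conditional mean in [1] lacks a division by $\rho$. Since $\hat D_1=D_1$, the printed equality fails for all positive powers and gains when $\nu_{\mathrm L}=\nu_{\mathrm N}=1$. For example,

$$
D_1(1)=1-\ln2,\qquad Q_1(1)=\tfrac34-\tfrac12\ln2 .
$$

The same division is absent from the arXiv versions of [2] and [5]. The expression $1-t^2+t\ln t$ in [5, Theorem 2] is $Q_1(C)$ with $t=1/(1+C)$.

## IV. Performance of the Alice-Bob Link

The remaining two theorems of [1] also use the approximation (9). We derive each next to its exact counterpart.

Condition on the state of the Alice-Bob link, which fixes its path loss $L_{ab}$. Condition also on the gains $g^{(a,f)}$ and $g^{(b)}$ of Alice's first array and Bob's receiver. The unconditional formulas are weighted sums over these eight cases.

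Now let $X$ and $Y$ denote the fading gains toward Bob. His signal-to-interference-plus-noise ratio is $X/W$, where

$$
W\triangleq\alpha UY+\beta,\qquad \alpha\triangleq\frac{P_J^{\max}m_{a,s}}{P_ag^{(a,f)}},\qquad \beta\triangleq\frac{\sigma_b^2}{P_ag^{(a,f)}g^{(b)}L_{ab}}.
$$

Here $m_{a,s}$ is the side lobe gain of the jamming array, and $\sigma_b^2>0$ is Bob's noise power. By (10), $\psi(t)\triangleq\mathbb E[e^{-tW}]=e^{-\beta t}\phi(\alpha t)$.

### A. Outage Probability

**Proposition 4.** *For integer $\nu\ge1$ and any threshold $\gamma>0$,*

$$
\Pr(X<\gamma W)=1-\sum_{i=0}^{\nu-1}\frac{(-\nu\gamma)^i}{i!}\psi^{(i)}(\nu\gamma),\qquad
\Pr(\hat X<\gamma W)=\sum_{l=0}^\nu c_l\,\psi(l\eta\gamma).
$$

*Proof:* The distribution function of $X$ is $1-e^{-\nu x}\sum_{i<\nu}(\nu x)^i/i!$, and that of $\hat X$ is (9). Evaluate each at $x=\gamma W$ and use $\mathbb E[W^ie^{-tW}]=(-1)^i\psi^{(i)}(t)$. ∎

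The second formula is the expression in [1, Theorem 3], and its derivation is essentially the one given there.

### B. Ergodic Capacity

Write $\mathrm{eEi}(x)\triangleq e^x\,\mathrm{Ei}(-x)=-\int_0^\infty e^{-xt}(1+t)^{-1}dt$ for $x>0$.

**Proposition 5.** *For every $\nu>0$, the conditional ergodic capacity in nats is*

$$
\mathbb E\Big[\ln\Big(1+\frac XW\Big)\Big]=\int_0^\infty\frac{1-(1+t/\nu)^{-\nu}}{t}\,\psi(t)\,dt. \tag{13}
$$

*For integer $\nu$, replacing $X$ by $\hat X$ changes it to*

$$
\sum_{l=1}^\nu\frac{c_l}{l\eta\alpha}\,\mathbb E\left[\frac{\mathrm{eEi}(l\eta(\alpha Y+\beta))-\mathrm{eEi}(l\eta\beta)-\ln(1+\alpha Y/\beta)}{Y}\right]. \tag{14}
$$

*Proof:* Integrating $\int_0^\infty e^{-xt}dt=1/x$ over $x\in[u,v]$, with $0<u\le v$, gives Frullani's identity

$$
\int_0^\infty\frac{e^{-ut}-e^{-vt}}t\,dt=\ln\frac vu. \tag{15}
$$

Take $u=W$ and $v=W+X$, and average to obtain (13). Next,

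$$
\begin{aligned}
\mathbb E\Big[\ln\Big(1+\frac{\hat X}W\Big)\Big]&=\int_0^\infty\frac{\Pr(\hat X>tW)}{1+t}\,dt\\
&\overset{(a)}{=}-\sum_{l=1}^\nu c_l\,\mathbb E\int_0^\infty\frac{e^{-l\eta\beta t}-e^{-l\eta(\alpha Y+\beta)t}}{l\eta\alpha Y\;t(1+t)}\,dt,
\end{aligned}
$$

where step $(a)$ inserts (9) and averages over $U$. The $l$-th integrand lies between $0$ and $e^{-l\eta\beta t}$, which justifies the interchanges. Now write $\frac1{t(1+t)}=\frac1t-\frac1{1+t}$. The first part is evaluated by (15) and the second by the definition of $\mathrm{eEi}$, giving (14). ∎

**Remark 3.** After division by $\ln 2$, (14) is the expression in [1, Theorem 5]. Its three terms are called $\mathcal J_1,\mathcal J_2,\mathcal J_3$ there. For $\nu=1$ the first two diverge separately, so they must stay under one expectation.

## V. Discussion

### A. Where the Simplification Comes From

Integrating over $X$ with $Y$ fixed produces an incomplete gamma function. This is what leads [1] to an approximation and an integration by parts. Splitting the resulting integral over $Y$ then creates two divergent pieces when $\nu=1$, which must be recombined by a limit.

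The proof of Theorem 2 instead integrates out $X+Y$, on which the error rate does not depend. That step is a complete gamma integral, and it leaves only (6).

### B. Effect on System Design

The published formula is conservative under strong jamming when $\nu\ge2$. As $C\to\infty$, monotone convergence gives

$$
C(1-D_\nu)=\mathbb E[\min(C,X/Y)]\to\mathbb E[1/Y]=\frac{\nu}{\nu-1}.
$$

The corresponding limit for $\hat D_\nu$ has the extra factor $\mathbb E[\hat X]$. By (12), $0\le Q_\nu-\hat D_\nu\le(1-\hat D_\nu)^2=\mathcal O(C^{-2})$. Consequently,

$$
\frac{1-Q_\nu}{1-D_\nu}\to\mathbb E[\hat X]=\frac1\eta\int_0^1\frac{1-v^\nu}{1-v}\,dv=\frac1\eta\sum_{i=1}^\nu\frac1i>1.
$$

The last step is the arithmetic-geometric mean inequality. The limit is about $1.06$ for $\nu=2$ and $1.11$ for $\nu=3$.

## VI. Numerical Results

Table I evaluates the three formulas at $C=1$, where the missing normalization is the larger source of error.

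**Table I.** Conditional expected error rate at $C=1$.

| $\nu$ | Exact, (5) | Approximation alone, (11) | Published, (8) |
|---|---|---|---|
| 1 | 0.307 | 0.307 | 0.403 |
| 2 | 0.250 | 0.243 | 0.368 |
| 3 | 0.219 | 0.203 | 0.343 |

The benchmark in [1] has $(\nu_{\mathrm L},\nu_{\mathrm N})=(3,2)$, $P_{aw}(\mathrm L)=e^{-1/8}$, $b_1\approx0.9973$, and $C_1=100C_2=P_J^{\max}/(1\ \mathrm{mW})$. The jamming power reported there for an expected error rate of $0.95$ is $15.52$ dBm. At that power, (4) and (7) give $0.954$, and the target is already reached at about $15.1$ dBm. The benchmark design therefore remains covert, with roughly $0.4$ dB to spare.

## VII. Conclusions

Willie's minimum error rate is determined by the overlap of two intervals, and its mean is a single beta integral. These two observations prove an exact, corrected form of the main theorem of [1] for all Nakagami parameters. The published expression differs from the exact value through the approximation (9) and the additional term in (12).

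## References

[1] M. V. Jamali and H. Mahdavifar, "Covert millimeter-wave communication: Design strategies and performance analysis," arXiv:2007.13571, 2020.

[2] M. V. Jamali and H. Mahdavifar, "Covert millimeter-wave communication via a dual-beam transmitter," in *Proc. IEEE GLOBECOM*, 2019, arXiv:1908.07591.

[3] B. A. Bash, D. Goeckel, and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, vol. 31, no. 9, pp. 1921–1930, 2013.

[4] T. V. Sobers, B. A. Bash, S. Guha, D. Towsley, and D. Goeckel, "Covert communication in the presence of an uninformed jammer," *IEEE Trans. Wireless Commun.*, vol. 16, no. 9, 2017, arXiv:1608.00698.

[5] J. Hu, K. Shahzad, S. Yan, X. Zhou, F. Shu, and J. Li, "Covert communications with a full-duplex receiver over wireless fading channels," arXiv:1711.03684, 2017.

[6] H. Alzer, "On some inequalities for the incomplete gamma function," *Math. Comp.*, vol. 66, pp. 771–778, 1997.

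[7] X. Chen, F. Gao, M. Qiu, J. Zhang, F. Shu, and S. Yan, "Achieving covert communication with a probabilistic jamming strategy," arXiv:2308.04278, 2023.

[8] N. L. Johnson, S. Kotz, and N. Balakrishnan, *Continuous Univariate Distributions*, vol. 2, 2nd ed. Wiley, 1995.

[9] K. A. Hamdi, "A useful lemma for capacity analysis of fading interference channels," *IEEE Trans. Commun.*, vol. 58, no. 2, pp. 411–416, 2010.
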